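# A short proof of Barata's convergence theorem for periodically driven two-level systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barata proved that the secular frequency and the Floquet modes of a periodically driven two-level system are convergent power series in the level splitting. He assumed that the field is a trigonometric polynomial satisfying one of two nondegeneracy conditions. We give a one-page proof from first principles, valid for every continuous periodic field. We then obtain explicit radii of convergence and show that every periodic formal solution of Barata's Riccati equation converges.

## 1. Introduction

Let $f$ be a real continuous function of period $T=2\pi/\omega$, and let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. The propagator $U(t)=U(t,\epsilon)$ is defined by

$$
iU'=HU,\qquad H=\epsilon\sigma_1+f(t)\sigma_3,\qquad U(0)=\mathbf 1. \tag{1}
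$$

We write $|\cdot|$ for the Euclidean and operator norms, and put

$$
\langle h\rangle=\frac1T\int_0^T h\,dt,\qquad q(t)=\exp\Big(i\int_0^t f\Big),\qquad Q_1(t)=q(t)^2\int_0^t q^{-2}.
$$

**Theorem 1.** *There are $K>0$, real numbers $\Omega_j$ and $2\times2$ matrices $c^\pm_{n,j}$ ($n\in\mathbb Z$, $j\ge0$) with*

$$
\sum_j|\Omega_j|\,r^j<\infty,\qquad \sum_{n,j}|c^\pm_{n,j}|\,r^j<\infty\qquad(0<r<K), \tag{2}
$$

*such that, for all real $t$ and all complex $\epsilon$ with $|\epsilon|<K$,*

$$
U(t)=e^{i\Omega t}u^+(t)+e^{-i\Omega t}u^-(t), \tag{3}
$$

*where*

$$
\Omega=\sum_j\Omega_j\epsilon^j,\qquad u^\pm(t)=\sum_n\Big(\sum_j c^\pm_{n,j}\epsilon^j\Big)e^{in\omega t}.
$$

*For real $\epsilon$ we have $U_{21}=-\overline{U_{12}}$ and $U_{22}=\overline{U_{11}}$. If $\langle f\rangle=0$, then $\Omega_0=0$.*

By (2), the Fourier series converge absolutely and uniformly. Their coefficients, and $\Omega$, are absolutely convergent power series in $\epsilon$.

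### Previous results

The main theorem of Barata [1, Theorem 1.2] gives these conclusions for the entries $U_{11}$ and $U_{12}$. It assumes that $f$ is a trigonometric polynomial with $\langle f\rangle=0$, and that one of the following holds:

- **(I)** $\langle q^2\rangle\neq0$;
- **(II)** $\langle q^2\rangle=0$ and $\langle Q_1\rangle\neq0$.

The functions averaged here are periodic, so these averages are the mean values used in [1]. The journal version of [1] also treats fields with nonzero mean. Barata and Cortez [3] added a third nondegeneracy condition, at the cost of much longer calculations.

These are the only published proofs I know. They use the representation of $U$, taken from [2], in terms of a solution of the Riccati equation

$$
g'-ig^2-2ifg+i\epsilon^2=0. \tag{4}
$$

A formal series for $g$ is built by eliminating secular terms, separately under each condition. In [1] its Fourier coefficients are bounded by induction, using decay estimates for $q$ and a convolution inequality. The resulting constants are majorized by Catalan numbers. Further Fourier estimates then recover $U$ from $g$.

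Two general theories are also relevant. For $\langle f\rangle=0$, the Magnus criterion [6, 7] in the interaction picture gives a convergent series for $\log U(T)$ when $|\epsilon|<\omega/2$. See [9] for a recent application to this model. That criterion does not expand the eigenvalues and eigenprojections, which are what (3) requires. One could obtain those, on an unspecified smaller disc, by invoking Rellich's theorem on analytic Hermitian matrices [5]. The proof below uses neither result.

### What is new

1. Section 2 proves Theorem 1, and hence all of Barata's theorem. It has no Riccati equation, order-by-order construction or majorant sequence, and it does not distinguish between (I) and (II). The hypotheses of nondegeneracy, zero mean and finite Fourier support are all dropped.
2. Section 3 gives explicit values of $K$ under (I) and (II). For a monochromatic field it gives $K=\omega/2$ at every amplitude, which is the best amplitude-independent value.
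3. Section 4 addresses the questions in [1, Section 6] of whether successive conditions like (I) and (II) exhaust all fields, and whether convergence persists under them. Both answers are yes.

Sections 3 and 4 are not needed for Theorem 1.

The ingredients are classical. The use of $U(T)$ is Floquet's [4]. Dividing a perturbation by its lowest power of $\epsilon$ is an idea from Rellich's theory [5]. For $SU(2)$ it reduces the whole problem to one scalar square root.

## 2. Proof of Theorem 1

### Step 1. The propagator is entire in $\epsilon$

The $m$-th term of the Picard (Dyson) series for (1) is a polynomial in $\epsilon$ of norm at most $\big((|\epsilon|+\sup|f|)\,|t|\big)^m/m!$. So $U$ is jointly continuous in $(t,\epsilon)$ and entire in $\epsilon$. By (1), so is $U'$.

For real $\epsilon$, the matrix $H$ is Hermitian and traceless. Hence $U^*U$ and $\det U$ are constant, and $U\in SU(2)$. This gives the stated relations between the entries of $U$.

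Put $M(\epsilon)=U(T,\epsilon)$. By uniqueness of solutions,

$$
U(t+T)=U(t)M. \tag{5}
$$

### Step 2. The angle and axis of $M$ are holomorphic

**Lemma 2.** *Let $M(\epsilon)$ be an entire matrix function that lies in $SU(2)$ for real $\epsilon$. On some disc $|\epsilon|<K$,*

$$
M=\cos\theta\,\mathbf 1+i\sin\theta\,J,\qquad J^2=\mathbf 1, \tag{6}
$$

*with a holomorphic scalar $\theta$ and a holomorphic traceless matrix $J$. For real $\epsilon$, $\theta$ is real and $J$ is Hermitian.*

*Proof.* Write $M=a\mathbf 1+i\,b\cdot\sigma$, with $a$ and $b=(b_1,b_2,b_3)$ entire. The dot product is bilinear. The $SU(2)$ condition says that, on the real axis, $a$ and $b$ are real and $a^2+b\cdot b=1$. This identity then holds everywhere. If $b\equiv0$, take $\theta\in\{0,\pi\}$ and $J=\sigma_3$.

Otherwise write $b=\epsilon^kv$, with $k\ge0$, $v$ entire and $v(0)\ne0$. **Since $v(0)$ is real, $v(0)\cdot v(0)>0$.** Choose a disc $|\epsilon|<K$ on which $v\cdot v$ has no zero, and let $\rho$ be a holomorphic square root of $v\cdot v$ there. For real $\epsilon$ we have $\rho^2>0$, so $\rho$ is real. Put

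$$
J=\frac{v\cdot\sigma}{\rho},\qquad s=\epsilon^k\rho .
$$

Then $M=a\mathbf 1+isJ$, $J^2=\mathbf 1$, and $(a+is)(a-is)=1$. In particular $a+is$ has no zero on the disc. So $a\pm is=e^{\pm i\theta}$ for a holomorphic $\theta$. For real $\epsilon$ we have $|a+is|=1$, so $\theta$ is real. ∎

If $\langle f\rangle=0$, then $U(t,0)=\operatorname{diag}(\bar q,q)$ gives $M(0)=\mathbf 1$. In that case we subtract a multiple of $2\pi$ from $\theta$ to get $\theta(0)=0$.

### Step 3. The Floquet form

Define

$$
\Omega=\theta/T,\qquad P_\pm=\tfrac12(\mathbf 1\pm J),\qquad u^\pm(t)=e^{\mp i\Omega t}\,U(t)P_\pm . \tag{7}
$$

Since $P_++P_-=\mathbf 1$, identity (3) holds. By (6), $MP_\pm=e^{\pm i\Omega T}P_\pm$, so (5) shows that $u^\pm$ is $T$-periodic. The function $\Omega$ is holomorphic on the disc and real for real $\epsilon$. Its Taylor coefficients are therefore real and satisfy (2).

### Step 4. Absolute convergence

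Fix $r<R<K$. Both $u^\pm$ and $\partial_tu^\pm$ are jointly continuous, periodic in $t$ and holomorphic in $\epsilon$. Cauchy's formula on $|\epsilon|=R$ gives $u^\pm=\sum_ju^\pm_j(t)\epsilon^j$, with periodic $C^1$ coefficients satisfying

$$
\sup|u_j^\pm|+\sup|(u_j^\pm)'|\le CR^{-j}.
$$

For a scalar periodic $C^1$ function $h$, Cauchy–Schwarz and Parseval give

$$
\sum_n|\hat h(n)|\le\sup|h|+\Big(\sum_{n\ne0}\frac1{n^2\omega^2}\Big)^{1/2}\sup|h'| .
$$

Apply this to the entries of $u_j^\pm$. The Fourier coefficients $c^\pm_{n,j}$ of $u^\pm_j$ then satisfy $\sum_n|c^\pm_{n,j}|\le C'R^{-j}$, and $u_j^\pm$ is the sum of its Fourier series. Multiplying the bound by $r^j$ and summing over $j$ proves (2). By (2), the sums over $n$ and $j$ may be interchanged. Theorem 1 is proved. ∎

### Two remarks

**Exponential decay.** If $f$ is a trigonometric polynomial, the Picard series is also entire in $t$, and hence so is $u^\pm$. Shifting the contour in the Fourier integral gives $|c^\pm_{n,j}|\le C_{R,\chi}R^{-j}e^{-\chi|n|}$ for all $0<R<K$ and $\chi>0$. This recovers the decay obtained in [1].

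**These are Barata's functions.** Suppose (3) also holds with a frequency $\tilde\Omega$ and other periodic factors. Then

$$
M+M^{-1}=U(T)+U(-T)=2\cos(\tilde\Omega T)\,\mathbf 1,
$$

so $\tilde\Omega\equiv\pm\Omega \pmod\omega$. Once the frequency is fixed, (3) at times $t$ and $t+T$ determines $u^\pm(t)$ whenever $\sin\Omega T\ne0$. For $\langle f\rangle=0$ this holds for all small $\epsilon\neq0$, by Theorem 4(a) below.

## 3. Explicit radii

**Theorem 3.** *Let $\langle f\rangle=0$. Theorem 1 holds with*

- **(a)** *$K=\min\{\omega/2,\ \omega|\langle q^2\rangle|\}$ under condition (I);*
- **(b)** *$K=\min\{\omega/2,\ \omega^2|\langle Q_1\rangle|\}$ under condition (II);*
- **(c)** *$K=\omega/2$ if $f(t+T/2)=-f(t)$.*

*For $f=\lambda\cos\omega t$, the radius of convergence of $\Omega$ tends to $\omega/2$ as $\lambda\to0$ through nonzero real values. So the constant in (c) is optimal.*

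Part (c) covers every field $\varphi_1\cos\omega t+\varphi_2\sin\omega t$, including the amplitudes at which (I) and (II) both fail.

*Proof.* In the proof of Lemma 2 we have $\epsilon^{2k}\,v\cdot v=1-a^2$ and $\det(M\mp\mathbf 1)=2(1\mp a)$. So the lemma holds on any disc $|\epsilon|<K$ in which the matrix has no eigenvalue $\pm1$ for $\epsilon\ne0$.

If $\Phi=(\phi_1,\phi_2)$ solves $i\Phi'=H\Phi$, then $y=(q\phi_1,\bar q\phi_2)$ solves

$$
iy_1'=\epsilon q^2y_2,\qquad iy_2'=\epsilon\bar q^{\,2}y_1. \tag{8}
$$

Write $\|h\|^2=\langle|h|^2\rangle$. Then $\|y'\|=|\epsilon|\,\|y\|$ for every complex $\epsilon$. Since $q$ is periodic, an eigenvalue $\pm1$ of $M$ gives a nonzero solution with $y(t+T)=\pm y(t)$.

**Eigenvalue $-1$.** The frequencies of $y$ lie in $(\mathbb Z+\frac12)\omega$. Parseval gives $\|y'\|\ge\frac\omega2\|y\|$, so $|\epsilon|\ge\omega/2$.

**Eigenvalue $+1$, with $\epsilon\neq0$.** Suppose a nonzero periodic function $w$ satisfies

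$$
\langle wy_2\rangle=\langle\bar wy_1\rangle=0, \tag{9}
$$

and put $\delta=|\langle w\rangle|/\|w\|$. Apply Bessel's inequality to the constant function $1$ and each of the orthogonal pairs $(y_1,w)$ and $(y_2,\bar w)$. This gives $|\langle y_l\rangle|^2\le(1-\delta^2)\|y_l\|^2$ for $l=1,2$. By Parseval,

$$
\|y_l'\|^2\ge\omega^2\big(\|y_l\|^2-|\langle y_l\rangle|^2\big)\ge\omega^2\delta^2\|y_l\|^2 .
$$

Summing over $l$ gives $|\epsilon|\ge\omega\delta$. It remains to choose $w$.

**(a)** Averaging (8) shows that $w=q^2$ satisfies (9). Here $\delta=|\langle q^2\rangle|$.

**(b)** Since $\langle q^2\rangle=0$, the function $\bar q^{\,2}$ has a periodic primitive $p$ with mean zero. Parseval gives $\|p\|\le1/\omega$. Take $w=q^2p$. By (8), integration by parts and the average of (8),

$$
\epsilon\langle wy_2\rangle=i\langle py_1'\rangle=-i\langle\bar q^{\,2}y_1\rangle=0,\qquad
\epsilon\langle\bar wy_1\rangle=i\langle\bar py_2'\rangle=-i\langle q^2y_2\rangle=0 .
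$$

So (9) holds. The difference $w-Q_1$ is a constant multiple of $q^2$, so $\langle w\rangle=\langle Q_1\rangle$. Hence $\delta\ge\omega|\langle Q_1\rangle|$.

**(c)** We use the standard half-period factorization (see, for example, [8]). From $H(t+T/2)=\sigma_1H(t)\sigma_1$ we get $U(t+T/2)=\sigma_1U(t)\sigma_1U(T/2)$. Thus

$$
M=-W^2,\qquad W=i\sigma_1U(T/2).
$$

The matrix $W$ satisfies the hypotheses of Lemma 2. An eigenvalue $\pm1$ of $W$ gives an eigenvalue $-1$ of $M$, which is impossible for $|\epsilon|<\omega/2$. So $W=\cos\alpha\,\mathbf 1+i\sin\alpha\,J$ on this whole disc, with $\alpha$ and $J$ as in the lemma. Then (6) holds there with $\theta=2\alpha+\pi$, and the rest of Section 2 applies unchanged.

**Optimality.** Let $f=\lambda\cos\omega t$, and let $D$ be a disc of small radius $\eta$ centred at $\omega/2$. The function $1+a=1+\frac12\operatorname{tr}M$ is entire in $(\epsilon,\lambda)$ and equals $1+\cos\epsilon T$ at $\lambda=0$. By Rouché's theorem, for small $\lambda$ it has exactly two zeros in $D$, counted with multiplicity.

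Variation of constants gives, uniformly for $\epsilon\in D$,

$$
\operatorname{tr}\big(\sigma_3e^{i\epsilon T\sigma_1}M\big)=-2i\lambda\int_0^T\cos\omega t\,\cos2\epsilon t\,dt+O(\lambda^2).
$$

The integral is close to $T/2$, while the left side vanishes if $M=-\mathbf 1$. So $M\ne-\mathbf 1$ on $D$ for small $\lambda\neq0$.

For real $\epsilon$, the equation $a=-1$ forces $M=-\mathbf 1$. The two zeros are therefore nonreal, complex conjugate and simple. But $1+a=2\cos^2(\Omega T/2)$ has only zeros of even order in the disc of convergence of $\Omega$. That disc thus has radius at most $\omega/2+\eta$. By (c), its radius is at least $\omega/2$. ∎

## 4. The hierarchy of conditions and the Riccati series

By a *periodic formal solution* of (4) we mean a formal series $g=\sum_{j\ge1}g_j(t)\epsilon^j$, with $T$-periodic $C^1$ coefficients, that satisfies (4) order by order. The series constructed in [1, 3] for $\langle f\rangle=0$ are of this kind.

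**Theorem 4.** *Let $\langle f\rangle=0$.*

**(a)** *The function $M-\mathbf 1$ vanishes at $\epsilon=0$ to a finite order $k\geq 1$, and $\Omega$ vanishes to the same order. Condition (I) is equivalent to $k=1$, and condition (II) to $k=2$.*

**(b)** *There are exactly two periodic formal solutions if $k$ is odd. There is exactly one if $k$ is even, and it contains only even powers of $\epsilon$. Each converges absolutely and uniformly in $t$ for small $|\epsilon|$.*

*Proof.* **(a)** Take $\epsilon=i\tau$ with $\tau>\sup|f|$. Every nonzero solution of $i\Phi'=H\Phi$ satisfies

$$
(\Phi^*\sigma_1\Phi)'=2\,\Phi^*(\tau\mathbf 1-f\sigma_2)\Phi>0,
$$

so it is not periodic. Hence $M\not\equiv\mathbf 1$, and $k$ is finite. Since $M-\mathbf 1=i\theta J+O(\theta^2)$, the order of $\theta=\Omega T$ is also $k$.

The Picard series of (8) gives

$$
M=\mathbf 1-i\epsilon T\begin{pmatrix}0&\langle q^2\rangle\\ \overline{\langle q^2\rangle}&0\end{pmatrix}-\epsilon^2T\begin{pmatrix}\langle Q_1\rangle&0\\0&\overline{\langle Q_1\rangle}\end{pmatrix}+\cdots . \tag{10}
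$$

This identifies the cases $k=1$ and $k=2$.

**(b)** Call a sign $\pm$ *admissible* if $(P_\pm)_{11}\ne0$ at $\epsilon=0$. The odd terms of (10) are off-diagonal and the even terms are diagonal. The matrix $J(0)$ is a multiple of the $k$-th coefficient. So if $k$ is odd, $J(0)$ is off-diagonal and both signs are admissible. If $k$ is even, $J(0)=\pm\sigma_3$ and exactly one sign is admissible.

*Existence.* For an admissible sign, $u^\pm_{11}(t,0)=\bar q(t)\,(P_\pm)_{11}(0)$ has constant nonzero modulus. Hence

$$
g^\pm=\epsilon\,u^\pm_{21}/u^\pm_{11}
$$

is periodic in $t$, and is holomorphic and uniformly bounded on an $\epsilon$-disc independent of $t$. Cauchy's estimates give the claimed convergence.

By (7), $g^\pm=\epsilon\phi_2/\phi_1$, where $\Phi$ is the first column of $UP_\pm$. Differentiating this quotient and using $i\Phi'=H\Phi$ gives (4). For odd $k$ the two solutions differ, because at $t=0$ they equal $\pm J_{21}(0)\,\epsilon+O(\epsilon^2)$.

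*There are no others.* Let $g$ be a periodic formal solution, and define the formal series

$$
\phi_1=\bar q\,\exp\Big(-i\int_0^tg\Big),\qquad \phi_2=\epsilon^{-1}g\,\phi_1 .
$$

By (4), $\Phi=(\phi_1,\phi_2)$ solves $i\Phi'=H\Phi$ order by order. Uniqueness at each order gives $\Phi(t)=U(t)x$, where $x=\Phi(0)=(1,z)$ and $z\in\mathbb C[[\epsilon]]$. The periodicity of $g$ gives $Mx=\phi_1(T)\,x$.

Since $\sin\theta\not\equiv0$, (6) shows that $x$ is an eigenvector of $J$ over the field of formal Laurent series. So $P_\pm x=x$ for one sign. That sign is admissible, because $P_\pm(0)$ is the orthogonal projection onto the line through $(1,z(0))$. As $P_\pm$ has rank one, its first column is $(P_\pm)_{11}\,x$. Therefore $g=\epsilon\phi_2/\phi_1=g^\pm$.

Finally, (4) is invariant under $\epsilon\mapsto-\epsilon$. When the periodic formal solution is unique, it must therefore be even in $\epsilon$. ∎

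Thus the conditions $k=1,2,3,\dots$ continue (I) and (II) and exhaust all fields of mean zero. The secular terms can always be eliminated, and the resulting series always converges. The parity of $k$ explains why Barata found a series in $\epsilon$ under (I) and a series in $\epsilon^2$ under (II).
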